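\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ph}{\Phi_{\mathrm{herm}}}
\let\Re\relax \let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Exponential polynomial symbols]{The Berger--Coburn conjecture for exponential polynomial symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider Toeplitz operators on the Bargmann space whose symbols are finite sums of polynomials times exponentials of complex quadratic polynomials. Assuming only that the operator is defined as a form on coherent states, we prove that it is bounded exactly when its Weyl symbol is bounded, and we obtain the analogous statements for compactness and Schatten classes. For a single exponential we find the best constants in the comparison of the two norms. The restriction to degree two is sharp: in dimension at least five, each implication fails for the exponential of an explicit cubic polynomial.
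\end{abstract}

\maketitle

\section{Introduction and statement of results}

Berger and Coburn \cite{BC} conjectured that a Toeplitz operator on the Bargmann space is bounded if and only if its Weyl symbol is bounded, and Bauer--Coburn--Isralowitz \cite{BCI} proposed an analogue for compactness. For symbols $e^q$ with $q$ a complex quadratic form satisfying a growth condition, Coburn--Hitrik--Sj\"ostrand proved the sufficiency of the boundedness of the Weyl symbol in \cite{CHS1} and its necessity in \cite{CHS2}. Inhomogeneous quadratic polynomials were treated by Coburn--Hitrik--Sj\"ostrand--White \cite{CHSW} (sufficiency) and Xiong \cite{X} (necessity). For general symbols both conjectures are now known to fail in both directions. Looi \cite{L} constructed counterexamples as infinite sums of widely separated blocks, and Virtanen \cite{V} obtained further ones from the Baire and closed graph theorems. In this work we determine the degree up to which the conjectures hold for the symbols $\sum p_je^{q_j}$, where $p_j$ and $q_j$ are polynomials.

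Fix a strictly plurisubharmonic quadratic form $\Phi_0$ on $\CC^n$, with Hermitian part $\Ph(x)=(\Phi_0(x)+\Phi_0(ix))/2$. Let $L(dx)$ be the Lebesgue measure, let
\[
H_{\Phi_0}(\CC^n)=L^2(\CC^n,e^{-2\Phi_0}L(dx))\cap\Hol(\CC^n)
\]
be the Bargmann space, and let $\Pi_{\Phi_0}$ be the orthogonal projection onto it. We write $k_w$, $w\in\CC^n$, for the normalized reproducing kernels, or coherent states. The Toeplitz operator $\Top(g)=\Pi_{\Phi_0}\circ g\circ\Pi_{\Phi_0}$ has the matrix elements
\begin{equation}\label{K}
K_g(x,w)=\int g(y)k_w(y)\overline{k_x(y)}\,e^{-2\Phi_0(y)}L(dy).
\end{equation}
Whenever these integrals converge absolutely, we say that $\Top(g)$ is \emph{bounded} if there is a bounded operator $T$ on $H_{\Phi_0}(\CC^n)$ with $\langle Tk_w,k_x\rangle=K_g(x,w)$, and we then write $T=\Top(g)$. If $gk_w\in L^2(e^{-2\Phi_0}L(dx))$ for all $w$, as is assumed in the works above, this is the usual notion. Indeed, in that case $T^*k_x=\Pi_{\Phi_0}(\bar gk_x)$, so that $Tu=\Pi_{\Phi_0}(gu)$ on the maximal domain.

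We parametrize the phase space $\Lambda_{\Phi_0}=\{(x,\frac2i\partial_x\Phi_0(x))\}$ by $x\in\CC^n$. The Weyl symbol of $\Top(g)$ is then, see \cite{CHS1},
\begin{equation}\label{a}
a_g(x)=C_{\Phi_0}\int e^{-4\Ph(x-y)}g(y)L(dy),
\end{equation}
where the constant is such that $a_1=1$.

Our symbols are the elements of the algebra generated by polynomials and complex Gaussians,
\begin{equation}\label{g}
g=\sum_{j=1}^Np_je^{q_j},\qquad \deg q_j\le2 .
\end{equation}
Here $p_j,q_j$ are complex polynomials in $x,\bar x$. After collecting terms we may and do assume that $p_j\ne0$, that $q_j(0)=0$, and that the $q_j$ are distinct. The homogeneous part of degree two of $q_j$ is denoted by $q_{j,2}$. Our only assumption is that the integral defining $K_g(0,0)$ converges absolutely,
\begin{equation}\label{hyp}
ge^{-2\Ph}\in L^1(\CC^n).
\end{equation}
By Proposition \ref{sums} below, this is equivalent to
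\begin{equation}\label{hyp2}
\Re q_{j,2}(x)<2\Ph(x),\qquad x\neq0,\quad 1\le j\le N.
\end{equation}
Thus all the integrals \eqref{K} and \eqref{a} converge absolutely.

\begin{thm}\label{T1}
Let $g$ be of the form \eqref{g} and satisfy \eqref{hyp}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Top(g)$ is bounded;
\item[(ii)] $a_g\in L^\infty(\CC^n)$;
\item[(iii)] $K_g\in L^\infty(\CC^n\times\CC^n)$;
\item[(iv)] each of the operators $\Top(p_je^{q_j})$ is bounded.
\end{enumerate}
\end{thm}

\noindent\emph{Remark.} The main theorem of \cite{X} is the equivalence of (i) and (ii) when $N=1$, $p_1=1$, and $\Re q_{1,2}<\Ph$. (The determinant condition also imposed there follows from this inequality, by averaging its values at $x$ and $ix$.) Besides allowing amplitudes and sums, Theorem \ref{T1} doubles the range of growth. It fails at the endpoint of \eqref{hyp2}, as we show at the end of Section \ref{S4}.

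\begin{thm}\label{T2}
Let $g$ be of the form \eqref{g} and satisfy \eqref{hyp}, and let $0<p<\infty$. The following are equivalent: $\Top(g)$ is compact; $\Top(g)$ belongs to the Schatten class $S_p$; $a_g$ vanishes at infinity; $a_g\in L^p(\CC^n)$. When they hold, the singular values of $\Top(g)$ satisfy $s_k\le Ce^{-ck^{1/n}}$ for some $C,c>0$.
\end{thm}

For general symbols and $1\le p<\infty$, the conditions $\Top(g)\in S_p$ and $a_g\in L^p$ are equivalent only when $p=2$, see \cite{V}. For a single Gaussian we can make Theorem \ref{T1} quantitative.

\begin{thm}\label{T3}
Let $0<\delta\le1$, and let $g=e^q$, where $\deg q\le 2$ and $\Re q_2\le2(1-\delta)\Ph$. If $\Top(g)$ is bounded, then
\[
2^{-n}\|a_g\|_{L^\infty}\le\|\Top(g)\|\le C_\delta^{\,n/2}\|a_g\|_{L^\infty},
\]
where
\[
C_\delta=\frac{\sqrt{1+\delta}}{4\delta}\Big(\sqrt{1+3\delta+4\delta^2}+\sqrt{1-\delta}\Big).
\]
Both constants are optimal, for every $n$ and $\delta$.
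\end{thm}

The symbols of \cite{X} are covered by $\delta=1/2$, with $C_{1/2}=(\sqrt3+\sqrt{21})/4$. The last result shows that Theorems \ref{T1} and \ref{T2} do not extend to exponents of degree three, even for a single exponential with no amplitude.

\begin{thm}\label{T4}
There are polynomials $q$ of degree three on $\CC^n$, with $\Re q\le\frac12\Ph+2$, having the following properties.
\begin{enumerate}
\item[(a)] For $n\ge4$: $\Top(e^q)$ is compact and its Weyl symbol is unbounded.
\item[(b)] For $n\ge5$: $\Top(e^q)$ is unbounded and its Weyl symbol vanishes at infinity.
\end{enumerate}
\end{thm}

\noindent\emph{Remark.} These symbols satisfy $e^qk_w\in L^2(e^{-2\Phi_0}L(dx))$ for all $w$, so they are counterexamples to the conjectures of \cite{BC} and \cite{BCI} as originally stated. We do not know whether cubic counterexamples exist in the remaining low dimensions.

\medskip
Testing the operator on coherent states is an idea of \cite{CHSW,CHS2}, also used in \cite{X}. In place of the canonical transformations of those papers we use the Cayley transform of a complex symmetric matrix, as in the theory of the oscillator semigroup \cite{H}, \cite[Chapter 5]{F}. Related operators, namely Gaussian integral operators and finite sums of weighted composition operators on Fock spaces, are studied in \cite{SZ} and \cite{LLYZ}.

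In Section \ref{S2} we show that the terms of a sum of Gaussians cannot cancel at infinity. Section \ref{S3} characterizes the bounded Toeplitz operators by an algebraic condition, and in Section \ref{S4} we recover the same condition from the Weyl symbol, proving Theorem \ref{T1}. Sections \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{T2} and \ref{T3}. The examples of Theorem \ref{T4} are given in Section \ref{S7}.

\section{Finite sums of Gaussians}\label{S2}

\begin{prop}\label{sums}
Let $f=\sum_{j=1}^Np_je^{q_j}$ on $\RR^d$, where $p_j\neq0$ and $q_j$ are complex polynomials, $\deg q_j\le2$, and $q_j-q_k$ is nonconstant for $j\neq k$.
\begin{enumerate}
\item[(a)] The function $f$ is bounded if and only if, for each $j$, we have $\Re q_{j,2}\le0$, and $p_j$ and $\Re q_j$ are invariant under translations by the null space $\mathcal N_j$ of $\Re q_{j,2}$. In that case $|p_je^{q_j}|\le Ce^{-c\dist(\cdot,\mathcal N_j)^2}$ for some $C,c>0$.
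\item[(b)] If $f$ vanishes at infinity, or if $f\in L^p$ for some $0<p<\infty$, then every $\Re q_{j,2}$ is negative definite.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first a function of one variable, $h(t)=\sum_kP_k(t)e^{\alpha_kt^2+\beta_kt}$, with nonzero polynomials $P_k$ and distinct pairs $(\alpha_k,\beta_k)$. Put $\mu_k(t)=|t|^{\deg P_k}|e^{\alpha_kt^2+\beta_kt}|$, and let $\mu$ be the one among these functions which is largest for large positive $t$. As $t\to+\infty$,
\[
\frac{h(t)}{\mu(t)}=\sum_{k:\,\mu_k=\mu}c_ke^{i(t^2\Im\alpha_k+t\Im\beta_k)}+o(1),\qquad c_k\ne0,
\]
and the phases in this sum are distinct. For real $(\alpha,\beta)\ne(0,0)$, the mean value of $e^{i(\alpha t^2+\beta t)}$ over $[1,T]$ tends to zero as $T\to\infty$. Hence the bounded function $|h/\mu|^2$ has the limiting mean value $\sum|c_k|^2>0$. It follows that $|h|\ge c\mu$ on a subset of $[1,\infty)$ of infinite measure, for some $c>0$. In particular $h\not\equiv0$. Since $\mu$ is eventually monotone, and the same argument applies to $h(-t)$, we obtain:
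\begin{itemize}
\item if $h$ is bounded, then every $\mu_k$ is bounded;
\item if $h$ vanishes at infinity or lies in $L^p$, then every $\mu_k\to0$ as $t\to\pm\infty$.
\end{itemize}
Restricting to a generic line through the origin, we also see that the functions $e^{q_j}$ on $\RR^d$ are linearly independent over the polynomials.

Now fix $0\neq V\in\RR^d$ and write $\partial_V=V\cdot\partial$. Divide the indices $j$ into classes $I$ according to the affine function $\partial_Vq_j$, which also determines $q_{j,2}(V)=\frac12\partial_V^2q_j$. Choosing a representative $j_I$ of each class, we have
\[
f(X+tV)=\sum_IP_I(t)\,e^{t^2q_{j_I,2}(V)+t\partial_Vq_{j_I}(X)},\qquad P_I(t)=\sum_{j\in I}p_j(X+tV)e^{q_j(X)}.
\]
Let $m_j$ be the largest integer such that $\partial_V^{m_j}p_j\not\equiv0$, and let $m_I=\max_{j\in I}m_j$. The coefficient of $t^{m_I}$ in $P_I$ is $\frac1{m_I!}\sum_{j\in I}(\partial_V^{m_I}p_j)(X)e^{q_j(X)}$. This is a real analytic function of $X$, and by linear independence it is not identically zero. Thus, for almost every $X$, we have $\deg P_I=m_I$ for all $I$, and the exponents belonging to different classes are distinct.

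If $f$ is bounded, we conclude that for every $j$ and almost every $X$ the function
\[
|t|^{m_j}\exp\big(t^2\Re q_{j,2}(V)+t\Re\partial_Vq_j(X)\big)
\]
is bounded in $t\in\RR$. Therefore $\Re q_{j,2}(V)\le0$, and in the case of equality $\Re\partial_Vq_j\equiv0$ and $m_j=0$. Under the assumptions of (b), using Fubini's theorem when $f\in L^p$, the same function tends to zero as $t\to\pm\infty$, which excludes equality. This proves (b) and the necessity in (a). Conversely, under the conditions in (a), $|p_je^{q_j}|$ is a function on $\RR^d/\mathcal N_j$, where $\Re q_{j,2}$ is negative definite. This gives the stated bound.
\end{proof}

Applying part (b) to $ge^{-2\Ph}$, we see that \eqref{hyp} implies \eqref{hyp2}. The converse is clear.

\section{Bounded Toeplitz operators}\label{S3}

As in \cite{CHS2}, write $\Phi_0=\Ph+\Re f$ with $f$ a holomorphic quadratic form. Multiplication by $e^{-f}$, followed by a complex linear change of variables, gives a unitary map onto the Bargmann space with the weight $|x|^2/4$. This map intertwines the projections, takes coherent states to unimodular multiples of coherent states, and acts on $g$ and $a_g$ by the change of variables alone. We may therefore assume from now on that
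\[
\Phi_0(x)=\frac{|x|^2}4,\qquad k_w(x)=(2\pi)^{-n/2}e^{x\cdot\bar w/2-|w|^2/4}.
\]
We identify $y\in\CC^n$ with $Y=(\Re y,\Im y)\in\RR^{2n}$. The dot product is bilinear, and $\langle V,V'\rangle=V\cdot\overline{V'}$. For a square matrix we put $\Re A=(A+A^*)/2$; this is the entrywise real part when $A$ is symmetric.

The map $\mathcal Wu(x)=\langle u,k_x\rangle$ is an isometry from $H_{\Phi_0}(\CC^n)$ into $L^2(\CC^n,(2\pi)^{-n}L(dx))$. The function $K_g$ is $e^{-(|x|^2+|w|^2)/4}$ times an entire function of $(x,\bar w)$. If it is bounded, it is therefore reproduced in each variable by the kernel of the projection $\mathcal W\mathcal W^*$. In that case $\Top(g)$ is bounded exactly when the integral operator with kernel $K_g$ is bounded on $L^2(\CC^n,(2\pi)^{-n}L(dx))$, and the latter operator is then $\mathcal W\Top(g)\mathcal W^*$.

It is convenient to replace $(x,w)$ by the variable
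\begin{equation}\label{Z}
Z=\tfrac12\big(\bar w+x,\ i(\bar w-x)\big)\in\CC^{2n},\qquad |Z|^2=\tfrac12(|x|^2+|w|^2),\qquad Z\cdot Z=x\cdot\bar w .
\end{equation}
Then \eqref{K} becomes
\begin{equation}\label{KZ}
K_g(Z)=(2\pi)^{-n}e^{-|Z|^2/2}\int_{\RR^{2n}}g(Y)e^{Y\cdot Z-|Y|^2/2}\,dY .
\end{equation}
By \eqref{hyp2}, each term in \eqref{g} has the form
\begin{equation}\label{term}
g(Y)=p(Y)\exp\big(-\tfrac12(B-1)Y\cdot Y+\ell\cdot Y\big),\qquad B^t=B,\quad \Re B>0,\quad\ell\in\CC^{2n}.
\end{equation}
We extend $p$ holomorphically to $\CC^{2n}$. For $A$ symmetric with $\Re A>0$, recall that
\begin{equation}\label{gauss}
(2\pi)^{-n}\int_{\RR^{2n}} p(Y)e^{-\frac12AY\cdot Y+\zeta\cdot Y}dY=(\det A)^{-1/2}\,p_A(A^{-1}\zeta)\,e^{\frac12A^{-1}\zeta\cdot\zeta},
\end{equation}
where $p_A=\exp(\frac12A^{-1}\partial\cdot\partial)p$. The map $p\mapsto p_A$ is a bijection of the space of polynomials which commutes with differentiation. With $S=B^{-1}$ we obtain, for the term \eqref{term},
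\begin{equation}\label{Kterm}
K_g(Z)=(\det B)^{-1/2}\,p_B\big(S(Z+\ell)\big)\exp\big(\tfrac12S(Z+\ell)\cdot(Z+\ell)-\tfrac12|Z|^2\big).
\end{equation}
Introduce the real linear space $E=\{V\in\CC^{2n};\ BV=\overline V\}$ and the condition
\begin{equation}\label{C}
\|B^{-1}\|\le1,\qquad\text{and}\qquad \Re(\ell\cdot V)=0,\quad V\cdot\partial p=0\quad\text{for all }V\in E.
\end{equation}

\begin{prop}\label{bdd}
Let $g$ satisfy \eqref{g} and \eqref{hyp}. Then $\Top(g)$ is bounded if and only if $K_g$ is bounded, and this holds if and only if every term of $g$ satisfies \eqref{C}.
\end{prop}

\begin{proof}
If $\Top(g)$ is bounded, then $|K_g|\le\|\Top(g)\|$.

Assume next that $K_g$ is bounded. The map $(B,\ell)\mapsto(S,S\ell)$ is injective, so Proposition \ref{sums} applies to the sum of the functions \eqref{Kterm} on $\CC^{2n}=\RR^{4n}$. For each term, the real part of the principal part of the exponent is $-\Theta$, where
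\[
\Theta(Z)=\tfrac12\big(|Z|^2-\Re SZ\cdot Z\big).
\]
Takagi's factorization of a symmetric matrix gives $\|S\|=\max_{|Z|=1}\Re SZ\cdot Z$. Thus $\Theta\ge0$ exactly when $\|S\|\le1$, and $\Theta$ is positive definite exactly when $\|S\|<1$. If $\|S\|\le1$, the case of equality in the Cauchy--Schwarz inequality shows that $\Theta(Z)=0$ if and only if $SZ=\overline Z$. This means that $Z=\overline V$ with $V\in E$, and then $SZ=V$. The real part of the linear term of the exponent at such a point is $\Re(\ell\cdot V)$. The amplitude in \eqref{Kterm} is constant in the direction $\overline V$ if and only if $V\cdot\partial p_B=0$, that is, $V\cdot\partial p=0$. Hence Proposition \ref{sums} shows that every term satisfies \eqref{C}.

Finally, let $g$ be a single term satisfying \eqref{C}. By the same proposition,
\[
|K_g(x,w)|\le Ce^{-cd(x,w)^2},\qquad d(x,w)=\dist(Z,\overline E).
\]
If $0\ne V\in E$ and $Z=\overline V$, then
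\[
\Re x\cdot\bar w=\Re Z\cdot Z=\Re\langle BV,V\rangle>0,
\]
so that $x\ne0$ and $w\ne0$. The quadratic forms $d(x,0)^2$ and $d(0,w)^2$ are therefore positive definite. If $x_w$ minimizes $d(\cdot,w)^2$, then $d(x,w)^2\ge d(x-x_w,0)^2$. It follows that $\sup_w\int|K_g(x,w)|L(dx)<\infty$, and similarly with $x$ and $w$ exchanged. By Schur's test $\Top(g)$ is bounded. Summing over the terms completes the proof.
\end{proof}

\section{Weyl symbols and proof of Theorem \ref{T1}}\label{S4}

For our weight, $a_g(X)=\pi^{-n}\int e^{-|X-Y|^2}g(Y)\,dY$, $X\in\RR^{2n}$. Applying \eqref{gauss} with $A=B+1$ to the term \eqref{term}, we get
\begin{equation}\label{aterm}
a_g(X)=\frac{2^n\,p_{A}\big(A^{-1}(2X+\ell)\big)}{(\det A)^{1/2}}\exp\big(\tfrac12A^{-1}(2X+\ell)\cdot(2X+\ell)-|X|^2\big).
\end{equation}
The principal part of the exponent is $-MX\cdot X$, where
\begin{equation}\label{M}
M=1-2(B+1)^{-1}=(B-1)(B+1)^{-1}.
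\end{equation}
For $X\in\CC^{2n}$ put $V=2(B+1)^{-1}X$. Then $2X=(B+1)V$ and $2MX=(B-1)V$, so that $\Re\langle MX,X\rangle=\frac14(|BV|^2-|V|^2)$. Since $\Re M$ is a real symmetric matrix, it is nonnegative on $\RR^{2n}$ if and only if it is so on $\CC^{2n}$. Hence
\begin{equation}\label{cayley}
\Re M\ge0\iff\|B^{-1}\|\le1,\qquad \Re M>0\iff\|B^{-1}\|<1.
\end{equation}

Suppose that $\Re M\ge0$. As $MX=X-V$, a real vector $X$ lies in the null space of $\Re M$ exactly when $X=\Re V$. As $BV=2X-V$, this is equivalent to $V\in E$. Conversely, if $V\in E$, then $X=\frac12(B+1)V=\Re V$ is real. Thus $X\mapsto V$ maps the real null space of $\Re M$ onto $E$.

The linear term of the exponent in \eqref{aterm} is $\ell\cdot V$. The amplitude is constant in the direction $X$ if and only if $V\cdot\partial p=0$. Moreover, distinct pairs $(B,\ell)$ give exponents whose difference is nonconstant. For a sum \eqref{g}, Proposition \ref{sums} therefore shows that $a_g$ is bounded if and only if every term satisfies \eqref{C}. Together with Proposition \ref{bdd}, applied to $g$ and to each of its terms, this proves Theorem \ref{T1}.

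\medskip
\noindent\emph{Remark.} The inequality in \eqref{hyp2} has to be strict. Take $n=1$, $p=1$, $\ell=0$ and $B=\diag(i,-i)$, so that $|g|=e^{2\Phi_0}$. The integral \eqref{a} still converges, and $a_g(X)=\sqrt2\,e^{-i(X_1^2-X_2^2)}$ is bounded. The integral \eqref{K} can be defined by inserting $e^{-\varepsilon|y|^2}$ and letting $\varepsilon\to0$. Then \eqref{Kterm} gives $K_g(x,0)=e^{-ix^2/4-|x|^2/4}$, which is not square integrable. No bounded operator has these matrix elements.

\section{Compact Toeplitz operators and proof of Theorem \ref{T2}}\label{S5}

We show that each of the four conditions in Theorem \ref{T2} is equivalent to
\begin{equation}\label{strict}
\|B^{-1}\|<1\quad\text{for every term of }g.
\end{equation}
For the two conditions on $a_g$, this follows from \eqref{aterm}, \eqref{cayley} and Proposition \ref{sums}(b).

Suppose that $T=\Top(g)$ is compact. Since $k_w\to0$ weakly as $|w|\to\infty$, we have
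\[
|K_g(x,w)|\le\min(\|Tk_w\|,\|T^*k_x\|)\to0,\qquad |x|+|w|\to\infty .
\]
By Proposition \ref{sums}(b), the form $\Theta$ is positive definite for every term, which is \eqref{strict}.

Conversely, assume \eqref{strict} and write $K_g(Z)=e^{-|Z|^2/2}F(Z)$. By \eqref{Kterm}, $F$ is entire and $|F(Z)|\le Ce^{r^4|Z|^2/2}$ for some $0<r<1$. Hence $e^{-|Z|^2/2}F(Z/r)$ is square integrable, and gives the matrix elements of a Hilbert--Schmidt operator $T_1$. Set
\begin{equation}\label{D}
D_\beta u(x)=u(\beta x),\qquad |\beta|\le1.
\end{equation}
This operator is diagonal in the basis of monomials $x^\alpha$, with the eigenvalues $\beta^{|\alpha|}$. Comparing matrix elements, we find $\Top(g)=D_rT_1D_r$. Therefore $s_k\le\|T_1\|s_k(D_r)\le Ce^{-ck^{1/n}}$, and $\Top(g)$ lies in every Schatten class. Theorem \ref{T2} is proved.

\section{Operator norms and proof of Theorem \ref{T3}}\label{S6}

Fix $0<\delta\le1$ and put
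\[
\gamma=\frac\delta{1+\delta},\qquad\rho=\frac1{1+\delta},\qquad\tau=\sqrt{\rho^2-\gamma^2},\qquad\lambda=\sqrt{1+\tau^2\gamma^2}-\tau\rho .
\]
A direct calculation gives $\lambda=1/C_\delta$. The upper bound in Theorem \ref{T3} rests on the following inequality.

\begin{prop}\label{det}
Let $M,M',G$ be complex $d\times d$ matrices such that $\Re G>0$, $\Re M\ge0$, $\Re M'\ge0$, $\|M-\gamma\|\le\rho$ and $\|M'-\gamma\|\le\rho$. Then
\[
|\det(M+G)|\,|\det(1+M'G)|\ge\lambda^d\det\Re G .
\]
\end{prop}

\begin{proof}
We begin with $d=1$. Let $\mathcal L=\{\mu\in\CC;\ \Re\mu\ge0,\ |\mu-\gamma|\le\rho\}$, which is contained in the closed unit disc. For $\mu,\mu'\in\mathcal L$ and $\Re h>0$ we claim that
\begin{equation}\label{scalar}
|\mu+h|\,|1+\mu'h|\ge\lambda\Re h .
\end{equation}
By continuity we may assume that $\mu\mu'\ne1$. Put $P=\mu+h$, $Q=1+\mu'h$, and
\[
\Sigma=|1+\bar\mu\mu'|,\qquad\Delta=2\sqrt{\Re\mu\,\Re\mu'},\qquad\text{so that}\quad|1-\mu\mu'|^2=\Sigma^2-\Delta^2 .
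\]
Since $(1-\mu\mu')h=P-\mu Q$ and $1-\mu\mu'=Q-\mu'P$, we have
\[
(\Sigma^2-\Delta^2)\Re h=\Re\big((1+\bar\mu\mu')P\overline Q\big)-|Q|^2\Re\mu-|P|^2\Re\mu'\le(\Sigma-\Delta)|P||Q| .
\]
It remains to check that $\Sigma+\Delta\ge\lambda$, and by symmetry we may assume that $\Re\mu\le\Re\mu'$. Let $it$ be the point of the segment $[-i\tau,i\tau]$ closest to $\mu$, and let $\theta=|\mu-it|$. Then
\begin{equation}\label{lens}
\theta\le\sqrt{\Re\mu},\qquad\tau\theta\le\Re\mu .
\end{equation}
This is clear if $|\Im\mu|\le\tau$. Otherwise put $\varepsilon=|\Im\mu|-\tau$ and note that $\theta^2+2\tau\varepsilon=|\mu|^2-\tau^2\le2\gamma\Re\mu$. Hence $\theta^2\le\Re\mu$ and $\tau\varepsilon\le\gamma\Re\mu$, and the latter gives $\tau^2\theta^2\le(\tau^2+\gamma^2)(\Re\mu)^2\le(\Re\mu)^2$.

The first inequality in \eqref{lens}, applied to $\mu'$, shows that $|\mu'|\le\tau+\sqrt{\Re\mu'}$. Thus $\theta|\mu'|\le\Delta$, and
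\[
\Sigma+\Delta\ge|1-it\mu'|\ge\sqrt{1+t^2\gamma^2}-|t|\rho\ge\lambda,
\]
because $|t|\le\tau$ and $\gamma\le\rho$. This proves \eqref{scalar}.

For general $d$, regard $\CC^d$ as a real Euclidean space. Given $v\ne0$ and $y$, let $[y:v]$ be the complex number with modulus $|y|/|v|$, real part $\Re\langle y,v\rangle/|v|^2$, and nonnegative imaginary part. Splitting vectors into components parallel and orthogonal to $v$, we see that
\[
|y+y'|\ge|v|\,\big|[y:v]+\overline{[y':v]}\big| .
\]
Take $y=Gv$ and $h=[y:v]$, so that $[v:y]=1/\bar h$. The numbers $\mu=\overline{[Mv:v]}$ and $\mu'=[M'y:y]$ belong to $\mathcal L$, and
\[
|y+Mv|\ge|v|\,|h+\mu|,\qquad|v+M'y|\ge|y|\,|h^{-1}+\mu'|=|v|\,|1+\mu'h| .
\]
Writing $A=M+G$ and $A'=1+M'G$, we obtain from \eqref{scalar}
\[
\lambda\Re\langle Gv,v\rangle\le|Av|\,|A'v|,\qquad v\in\CC^d .
\]
In particular $A$ and $A'$ are invertible. By the singular value decomposition of $A'A^{-1}$, there is a basis $v_1,\dots,v_d$ such that both $\{Av_j\}$ and $\{A'v_j\}$ are orthogonal families. Let $\Omega$ be the matrix with columns $v_j$. Hadamard's inequality for $\Omega^*(\Re G)\Omega$ gives
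\[
\lambda^d|\det\Omega|^2\det\Re G\le\prod_j|Av_j|\,|A'v_j|=|\det\Omega|^2|\det A|\,|\det A'| .\qedhere
\]
\end{proof}

We now prove Theorem \ref{T3}. We may take $g$ as in \eqref{term}, with $p=1$ and $\Re B\ge\delta$, and \eqref{C} holds. Let $g_0$ be the same symbol with $\ell=0$. The real quadratic polynomial $\log|K_g|$ is bounded above, so it has a critical point $Z=\overline V$, and there $BV=\overline V+\ell$. Substitution in \eqref{Kterm} and \eqref{aterm} gives
\[
K_g(Z+\overline V)=e^{\ell\cdot V/2+i\Im V\cdot Z}K_{g_0}(Z),\qquad|a_g(X+\Re V)|=|e^{\ell\cdot V/2}|\,|a_{g_0}(X)| .
\]
Since $\Im V\cdot Z$ is the sum of a function of $x$ and a function of $w$, passing from $g_0$ to $g$ multiplies both norms by $|e^{\ell\cdot V/2}|$. We may therefore assume that $\ell=0$. With $T=\Top(g)$ we then have
\begin{equation}\label{sup}
\|a_g\|_{L^\infty}=2^n|\det S|^{1/2}|\det(1+S)|^{-1/2},\qquad\|T\|\ge|K_g(0)|=|\det S|^{1/2}.
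\end{equation}
The eigenvalues of $S$ have positive real parts, so $|\det(1+S)|\ge1$ and the lower bound follows. For a scalar $B=b\ge1$ we have $T=b^{-n}D_{1/b}$, and $\|T\|/\|a_g\|_{L^\infty}=((b+1)/2b)^n$. Letting $b\to\infty$ shows that the constant $2^{-n}$ is optimal.

For the upper bound we compute $\|T\|$ by testing on Gaussians. This is an instance of Lieb's principle \cite{Li}, which has a short proof in our case; see also \cite{Vi} for the norms of Weyl operators with integrable Gaussian symbols. Call $u\in H_{\Phi_0}(\CC^n)$ a Gaussian if it is the exponential of a holomorphic polynomial of degree at most two. Let $\nu$ be the supremum of
\begin{equation}\label{quot}
\frac{|\langle Tu,v\rangle|}{\|u\|\,\|v\|}
\end{equation}
over all Gaussians $u,v$. By \eqref{Kterm} and Gaussian integration, $T$ and $T^*$ take Gaussians to Gaussians. Hence $\|(T^*T)^jk_w\|\le\nu^{2j}$ for all $j$ and $w$. As the $k_w$ span a dense subspace, the spectral theorem gives $\|T\|=\nu$.

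If the principal parts of $\log u$ and $\log v$ are fixed, then \eqref{quot} is a constant times the exponential of a real quadratic form in the coefficients of their linear parts. Being bounded, it is largest when those coefficients vanish. We may thus restrict ourselves to
\[
v(x)\overline{u(w)}=\exp\big(\tfrac12\overline UZ\cdot Z\big),\qquad U^t=U,\quad\|U\|<1,\quad J^tUJ=-U .
\]
Here $J(Z',Z'')=(-Z'',Z')$ corresponds to $(x,w)\mapsto(ix,iw)$, and the last condition says that the exponent has no mixed terms in $x,\bar w$. Every such $U$ occurs. For symmetric $S,U$ with $\|S\|\le1$ and $\|U\|<1$ we have the standard formula, see \cite[Appendix A]{F},
\[
\pi^{-2n}\int_{\CC^{2n}}e^{\frac12SZ\cdot Z+\frac12U\overline Z\cdot\overline Z-|Z|^2}L(dZ)=\det(1-SU)^{-1/2}.
\]
It shows that \eqref{quot} equals $|\det S|^{1/2}\det(1-U^*U)^{1/4}|\det(1-SU)|^{-1/2}$.

Put $G=(1-U)(1+U)^{-1}$, and note that $M=(1-S)(1+S)^{-1}$ by \eqref{M}. We have
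\[
M+G=2(1+S)^{-1}(1-SU)(1+U)^{-1},\qquad\Re G=(1+U^*)^{-1}(1-U^*U)(1+U)^{-1},
\]
and using \eqref{sup} we arrive at
\begin{equation}\label{ratio}
\left(\frac{\|T\|}{\|a_g\|_{L^\infty}}\right)^4=\sup_U\frac{\det\Re G}{|\det(M+G)|^2}.
\end{equation}
Now $J^tGJ=G^{-1}$. Therefore $|\det G|=1$ and $|\det(M+G)|=|\det(1+M'G)|$, where $M'=J^tMJ$. By \eqref{cayley}, $\Re M\ge0$. Since $B(1-M)=1+M$, the inequality $\Re B\ge\delta$ reads $|v|^2-|Mv|^2\ge\delta|v-Mv|^2$ for $v\in\CC^{2n}$, which is equivalent to $\|M-\gamma\|\le\rho$. The matrix $M'$ has the same properties. Proposition \ref{det} now bounds \eqref{ratio} by $\lambda^{-2n}$, which is the upper bound in the theorem.

To see that it is attained, let $n=1$ and $M=\diag(i\tau,\mu)$, where
\[
\mu=\gamma-\rho\,\frac{\tau\gamma+i}{\sqrt{1+\tau^2\gamma^2}},\qquad\text{so that}\quad|1-i\tau\mu|=\lambda .
\]
Both entries lie in $\mathcal L\setminus\{1\}$. Hence $B=(1+M)(1-M)^{-1}$ satisfies $\Re B\ge\delta$ and $\|B^{-1}\|\le1$. The diagonal matrices $U$ give $G=\diag(h,1/h)$ with any $\Re h>0$, and for these the quotient in \eqref{ratio} is
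\[
\left(\frac{\Re h}{|i\tau+h|\,|1+\mu h|}\right)^2 .
\]
Taking $h=\varepsilon-i\tau$ and $\varepsilon\to0^+$, we obtain $\lambda^{-2}$. Tensor powers of this example give equality in every dimension, and Theorem \ref{T3} follows.

\section{Two explicit examples and proof of Theorem \ref{T4}}\label{S7}

It suffices to prove (a) for $n=4$ and (b) for $n=5$. Indeed, multiplying the symbol by $e^{-|x''|^2}$, with $x''$ a set of additional variables, tensors the operator with a nonzero compact operator and multiplies the Weyl symbol by a Gaussian.

In the first example the operator behaves like the reflection $D_{-1}$ on large subspaces, and in the second it has large matrix elements between a coherent state and a widely spread state. Both mechanisms appear in \cite{L} and \cite{V}. Our task is to produce them from a single cubic exponent.

\subsection{A compact operator with an unbounded Weyl symbol}
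For $\sigma\in\CC$ and a parameter $0<r\le1/2$ set
\[
B(\sigma)=\begin{pmatrix}(45+\sigma)/60&i\\ i&1+\sigma\end{pmatrix},\qquad b(\sigma)=\frac{3-\sigma}r-1 .
\]
Write the points of $\CC^4$ as $(x_0,Y,z)$, where $x_0=s+i\eta\in\CC$, $Y\in\RR^2=\CC$ and $z\in\CC^2$. Define
\begin{equation}\label{qa}
q=-\tfrac12\big(B(is)-1\big)Y\cdot Y-\tfrac12\big(b(is)-1\big)|z|^2-|x_0|^2 .
\end{equation}
This polynomial has degree three, and $\Re q\le Y_1^2/8\le\Phi_0/2$.

For $\Re\sigma\ge0$ we have $\Re B(\sigma)\ge3/4$, and the matrix \eqref{M} is
\[
M(\sigma)=\frac1{(\sigma+105)(\sigma+2)+60}\begin{pmatrix}(\sigma-3)(\sigma-10)&120i\\120i&\sigma(\sigma+105)+60\end{pmatrix}.
\]
Thus $M_{11}(3)=0$, $M_{11}'(3)=-7/600$, $\Re M_{12}(3)=0$ and $M_{22}(3)>0$. Consequently
\[
\det\Re M(\sigma)=c_0\Re(3-\sigma)+O(|\sigma-3|^2),\qquad c_0>0 .
\]
Let $\Gamma_0$ be the positively oriented circle $|\sigma-3+2r|=2r$. It passes through $3$ and encloses the zero $3-r$ of $b$. On this circle,
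\[
|\sigma-3|^2=4r\Re(3-\sigma),\qquad|b(\sigma)|^2=1+\frac{|\sigma-3|^2}{2r^2}.
\]
We fix $r$ so small that $\Re M(\sigma)>0$ on $\Gamma_0\setminus\{3\}$. Let $\Gamma_1$ be the line $\Re\sigma=20$, oriented upwards. There $\Re B(\sigma)>1$, so that $\|B(\sigma)^{-1}\|<1$, and also $|b(\sigma)|>1$. Altogether, by \eqref{cayley},
\begin{equation}\label{good}
\Re M(\sigma)>0,\quad|b(\sigma)|>1,\qquad\sigma\in(\Gamma_0\cup\Gamma_1)\setminus\{3\}.
\end{equation}

Let $Z^0,Z^1\in\CC^2$ and $Z^2\in\CC^4$ be the variables \eqref{Z} associated with $x_0$, $Y$ and $z$. We carry out all the integrations in \eqref{KZ} except the one in $s$, and put $\sigma=is$. This gives
\begin{equation}\label{contour}
K_{e^q}=\frac1i\int_{i\RR}K^0_\sigma(Z^0)K^1_\sigma(Z^1)K^2_\sigma(Z^2)\,d\sigma,
\end{equation}
where
\begin{align*}
K^0_\sigma(Z)&=(6\pi)^{-1/2}\exp\big(\tfrac32\sigma^2-i\sigma Z_1+\tfrac16Z_2^2-\tfrac12|Z|^2\big),\\
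K^1_\sigma(Z)&=(\det B(\sigma))^{-1/2}\exp\big(\tfrac12B(\sigma)^{-1}Z\cdot Z-\tfrac12|Z|^2\big),\\
K^2_\sigma(Z)&=b(\sigma)^{-2}\exp\big(\tfrac12b(\sigma)^{-1}Z\cdot Z-\tfrac12|Z|^2\big).
\end{align*}
For fixed $Z^0,Z^1,Z^2$, the integrand is holomorphic and single valued near the strip $0\le\Re\sigma\le20$, apart from the point $3-r$. It has Gaussian decay as $|\Im\sigma|\to\infty$ in the strip. We may therefore replace $\int_{i\RR}$ in \eqref{contour} by $\int_{\Gamma_1}-\int_{\Gamma_0}$.

For $\sigma\in\Gamma_0\cup\Gamma_1$, each $K^j_\sigma$ gives the matrix elements of a bounded operator $T^j_\sigma$:
\begin{itemize}
\item $K^0_\sigma$ is square integrable, and the Hilbert--Schmidt norm of $T^0_\sigma$ is a constant times $e^{2(\Re\sigma)^2-(\Im\sigma)^2}$.
\item $T^1_\sigma$ is a Toeplitz operator whose Weyl symbol is bounded by $2|\det(B(\sigma)+1)|^{-1/2}\le2$. By Theorems \ref{T1} and \ref{T3}, with $\delta=3/4$, its norm is bounded uniformly in $\sigma$.
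\item $T^2_\sigma=b(\sigma)^{-2}D_{1/b(\sigma)}$, in the notation \eqref{D}, has norm at most one.
\end{itemize}
For $\sigma\neq3$, \eqref{good} and \eqref{cayley} show that all three kernels have Gaussian decay, locally uniformly in $\sigma$. The three operators are then Hilbert--Schmidt and depend continuously on $\sigma$. Hence
\[
\Top(e^q)=\frac1i\Big(\int_{\Gamma_1}-\int_{\Gamma_0}\Big)T^0_\sigma\otimes T^1_\sigma\otimes T^2_\sigma\,d\sigma
\]
is a norm convergent integral of compact operators, and is compact.

We next evaluate the Weyl symbol at $x_0=0$, $Y=(t,0)$, $z=0$. By \eqref{aterm}, the integration in $z$ contributes the factor $4(b(\sigma)+1)^{-2}=4r^2(\sigma-3)^{-2}$. With a constant $C\neq0$ we find
\[
a_{e^q}(0,(t,0),0)=C\int_{i\RR}\frac{\varphi(\sigma)e^{-t^2M_{11}(\sigma)}}{(\sigma-3)^2}\,d\sigma,\qquad\varphi(\sigma)=\frac{e^{2\sigma^2}}{\det(B(\sigma)+1)^{1/2}} .
\]
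Move the contour to $\Gamma_1$. The integral over $\Gamma_1$ is bounded uniformly in $t$, since $\Re M_{11}>0$ there. The residue at $\sigma=3$ is $\varphi'(3)+\frac7{600}\varphi(3)t^2$, and $\varphi(3)\neq0$. Thus $|a_{e^q}(0,(t,0),0)|\asymp t^2$ as $t\to\infty$, which proves (a).

\subsection{An unbounded operator with a Weyl symbol vanishing at infinity}
Write the points of $\CC^5$ as $(y+i\eta,u+is)$, where $y,\eta\in\RR^4$ and $u,s\in\RR$. Define
\begin{equation}\label{qb}
q=2iy\cdot\eta+is(u-|y|^2)+u-s^2 .
\end{equation}
This polynomial has degree three, and $\Re q\le u\le\Phi_0/2+2$. For $\kappa>0$ let
\[
h_\kappa(u,s;y)=\frac\kappa\pi\iint e^{-\kappa(u'-u)^2-\kappa(s'-s)^2}\,e^{is'(u'-|y|^2)+u'-s'^2}\,du'\,ds' .
\]
Integrating first in $u'$, and writing $\Lambda=\kappa+1+\frac1{4\kappa}$ and $d=u-|y|^2$, we get
\[
e^{-|y|^2}h_\kappa(u,s;y)=\sqrt{\frac\kappa\Lambda}\,\exp\Big(d+\frac1{4\kappa}-\kappa s^2+\frac1{4\Lambda}\Big(2\kappa s+id+\frac i{2\kappa}\Big)^2\Big).
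\]
In particular,
\begin{equation}\label{h}
e^{-|y|^2}|h_1(u,s;y)|\le Ce^{-s^2/2-d^2/10},\qquad e^{-|y|^2}h_{1/2}(u,0;y)=\tfrac12e^{d+1/2-(d+1)^2/8}.
\end{equation}

Carrying out the integration in the variable $\eta$ in \eqref{a}, we obtain
\[
a_{e^q}(y+i\eta,u+is)=\pi^{-2}\int_{\RR^4}e^{2iy'\cdot\eta}F_{y,u,s}(y')\,dy',\qquad F_{y,u,s}(y')=e^{-|y'-y|^2-|y'|^2}h_1(u,s;y').
\]
By \eqref{h},
\[
|F_{y,u,s}(y')|\le Ce^{-s^2/2}e^{-|y'-y|^2}e^{-(u-|y'|^2)^2/10}.
\]
We claim that $\|F_{y,u,s}\|_{L^1}\to0$ as $(y,u,s)\to\infty$. This is clear when $|s|\to\infty$. It follows by dominated convergence when $y$ stays bounded and $|u|\to\infty$. When $|y|\to\infty$, the region $|y'-y|\ge|y|/2$ gives an exponentially small contribution. In its complement we integrate first in the direction of $y$. The derivative of $|y'|^2$ in that direction is at least $|y|$, so the contribution is $O(1/|y|)$, uniformly in $u$ and $s$. This proves the claim.

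As $F_{y,u,s}$ depends continuously on the parameters in $L^1$, these functions form a relatively compact subset of $L^1$. The Riemann--Lebesgue lemma holds uniformly on such a set, and we conclude that $a_{e^q}$ vanishes at infinity.

To study the operator, let $R\ge1$ and $\xi\in\RR^4\subset\CC^4$. In \eqref{K}, with $x=(\xi,R^2)$ and $w=(0,R^2)$, the integration in $(u,s)$ produces $h_{1/2}(R^2,0;y)$. The integration in $\eta$ produces $(2\pi)^2e^{-|2y-\xi/2|^2/2}$. Collecting the exponents, we get
\[
K_{e^q}\big((\xi,R^2),(0,R^2)\big)=(2\pi)^{-2}\int_{\RR^4}e^{-|y|^2}h_{1/2}(R^2,0;y)\,e^{-\frac38|\xi-2y|^2}\,dy .
\]
By \eqref{h} the integrand is positive, and it is bounded below by a positive constant on the set where $|y-\xi/2|\le1$ and $|R^2-|y|^2|\le1$. If $|\xi|=2R$, this set has volume at least $c/R$, so the matrix element is at least $c'/R$.

Let $dS$ be the surface measure on the three-dimensional sphere $\{\xi\in\RR^4;\ |\xi|=2R\}$, and put
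\[
v_R=\int k_{(\xi,R^2)}\,dS(\xi),\qquad\text{so that}\quad\|v_R\|^2=\iint e^{-|\xi-\xi'|^2/4}\,dS(\xi)\,dS(\xi')\le CR^3 .
\]
If $T=\Top(e^q)$ were bounded, then with constants independent of $R$ we would have
\[
cR^2\le\langle Tk_{(0,R^2)},v_R\rangle\le C\|T\|R^{3/2},
\]
which is impossible for large $R$. This proves (b) and completes the proof of Theorem \ref{T4}.

\begin{thebibliography}{99}

\bibitem{BCI} W. Bauer, L. A. Coburn, and J. Isralowitz, \emph{Heat flow, BMO, and the compactness of Toeplitz operators}, J. Funct. Anal. \textbf{259} (2010), 57--78.

\bibitem{BC} C. A. Berger and L. A. Coburn, \emph{Heat flow and Berezin--Toeplitz estimates}, Amer. J. Math. \textbf{116} (1994), 563--590.

\bibitem{CHS1} L. Coburn, M. Hitrik, and J. Sj\"ostrand, \emph{Positivity, complex FIOs, and Toeplitz operators}, Pure Appl. Anal. \textbf{1} (2019), 327--357.

\bibitem{CHS2} L. Coburn, M. Hitrik, and J. Sj\"ostrand, \emph{Characterizing boundedness of metaplectic Toeplitz operators}, Int. Math. Res. Not. (2024), no. 10, 8264--8281.

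\bibitem{CHSW} L. Coburn, M. Hitrik, J. Sj\"ostrand, and F. White, \emph{Weyl symbols and boundedness of Toeplitz operators}, Math. Res. Lett. \textbf{28} (2021), 681--696.

\bibitem{F} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{H} R. Howe, \emph{The oscillator semigroup}, Proc. Sympos. Pure Math. \textbf{48} (1988), 61--132.

\bibitem{Li} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{LLYZ} Z. Lin, Y. Lu, R. Yang, and C. Zu, \emph{Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948.

\bibitem{L} S. Looi, \emph{A counterexample to the Berger--Coburn conjecture}, arXiv:2601.20859, version of November 2026.

\bibitem{SZ} Y. Sang and L. Zhao, \emph{Gaussian integral operator between Fock spaces}, arXiv:2610.28279.

\bibitem{Vi} J. Viola, \emph{The norm of the non-self-adjoint harmonic oscillator semigroup}, arXiv:1512.02558.

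\bibitem{V} J. A. Virtanen, \emph{Critical Schatten exponents for the Berger--Coburn endpoint problem}, arXiv:2609.11853.

\bibitem{X} H. Xiong, \emph{Boundedness of metaplectic Toeplitz operators and Weyl symbols}, arXiv:2305.03948.

\end{thebibliography}

\end{document}
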